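\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof of forced periodicity of perfect colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Herva and Kari found a condition on a neighborhood and a matrix which forces all the corresponding perfect colorings of $\Z^2$ to be two-periodic.
We give a short and self-contained proof of their theorem.
A determinant provides a polynomial that annihilates every color class.
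If the coloring is not two-periodic, then by compactness this polynomial also annihilates a non-zero configuration supported in a half plane, and one division with remainder shows that it has a line polynomial factor.
The proof needs no structure theory of annihilators, reduction modulo primes, resultants or cellular automata.
\end{abstract}

\section{Introduction}

A coloring of $\Z^2$ with finitely many colors is perfect with respect to a finite set $D \subseteq \Z^2$ if the color of a cell $\vec{u}$ determines how many times each color occurs in $\vec{u} + D$.
These numbers form the matrix $\mathbf{B}$ of the coloring.
For many $D$ and $\mathbf{B}$ this local rule forces the coloring to be periodic in two independent directions.
Results of this kind were proved for particular grids by Axenovich \cite{Axenovich} and Puzynina \cite{puzynina}, and for two colors and general neighborhoods by Heikkil\"a, Herva and Kari \cite{DLT}.
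Geravker and Puzynina \cite{geravker-puzynina} studied the case where $D$ is convex and the counts are the same at every cell.

Herva and Kari \cite[Theorem 17]{herva-kari} gave a criterion for arbitrary neighborhoods and any number of colors, stated below as Theorem \ref{main theorem}.
Their proof starts with a computation modulo a prime that allows them to apply the theorem of Kari and Szabados \cite{kari-szabados} on annihilation by products of difference polynomials.
That theorem rests on a dilation lemma and Hilbert's Nullstellensatz.
They then take resultants of polynomials in three variables, reduce modulo a prime once more, prove that an additive cellular automaton is surjective, and conclude with the Garden-of-Eden theorem.

In this paper we prove the theorem without any of these tools, in two steps.
The first step is to take a determinant.
This replaces the matrix equation of a perfect coloring by one scalar equation, and it reduces the problem to another result of \cite{kari-szabados}: a configuration is two-periodic if it has an annihilator without line polynomial factors.
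The real difficulty lies in this result.
Both proofs of it sketched in \cite{herva-kari}, as well as its higher-dimensional counterpart in \cite{kari}, go through products of difference polynomials, and the related structure theory of Greenfeld and Tao \cite{greenfeld-tao} is also built on the dilation lemma.
The second step is a direct proof of the result.
Its key point is Lemma \ref{half plane lemma}, which reads a line polynomial factor off the bottom row of a configuration supported in a half plane.

The other ingredients are known, and we include their short proofs.
Lemma \ref{square lemma} is a special case of a lemma in \cite{kari-szabados}.
Lemma \ref{compactness lemma} is the argument of Boyle and Lind \cite{boyle-lind} for the existence of a non-expansive direction.
Kari \cite{kari} already used their theorem to obtain periodicity from annihilators, and comparing two solutions that agree on a large ball is also the idea of Puzynina's method \cite{puzynina}.
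The opening observation in the proof of Lemma \ref{half plane lemma}, that the half plane must have a rational direction, is standard \cite{cyr-kra,kari}.
Lemma \ref{determinant lemma} is the determinant trick behind the Cayley--Hamilton theorem, applied to the usual equation of an equitable partition \cite{godsil}.

\subsection*{The structure of the paper}

Sections \ref{preliminaries} and \ref{algebraic concepts} contain the definitions and two elementary facts about polynomials.
In Section \ref{annihilated configurations} we treat a single scalar equation, and in Section \ref{perfect colorings} we deduce the theorem on perfect colorings.

\section{Preliminaries} \label{preliminaries}

\subsection*{Configurations}

A \emph{configuration} over a finite alphabet $\A$ is a map $c \in \A^{\Z^2}$, and $c_{\vec{u}}$ denotes its value in the cell $\vec{u}$.
It is \emph{two-periodic} if it is invariant under translations by two linearly independent vectors.
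A configuration with only finitely many distinct translates is two-periodic, because two of its horizontal translates coincide, and so do two of its vertical translates.
The space $\A^{\Z^2}$ is compact: every sequence in it has a subsequence that is eventually constant in each cell.

\subsection*{Perfect colorings}

Let $D \subseteq \Z^2$ be finite and let $\mathbf{B} = (b_{ij})$ be an $n \times n$ matrix.
A configuration $c$ over $\{a_1,\ldots,a_n\}$ is a \emph{$D$-perfect coloring with matrix $\mathbf{B}$} if $\vec{u} + D$ contains exactly $b_{ij}$ cells of color $a_i$ whenever $c_{\vec{u}} = a_j$.
The $i$th \emph{layer} of $c$ is the indicator function $c^{(i)} \in \{0,1\}^{\Z^2}$ of the cells of color $a_i$.

\section{Algebraic concepts} \label{algebraic concepts}

We use the notation of \cite{herva-kari,kari-szabados}.
Write $X^{\vec{u}} = x^i y^j$ for $\vec{u} = (i,j)$, and identify a configuration $c$ with complex values with the formal series $\sum_{\vec{u}} c_{\vec{u}} X^{\vec{u}}$.
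Its \emph{support} $\supp(c)$ is the set of cells where it is non-zero, and its $j$th \emph{row} is the coefficient of $y^j$, a series in $x$.

A \emph{polynomial} is an element $g = \sum_{\vec{v}} g_{\vec{v}} X^{\vec{v}}$ of $\C[x^{\pm1},y^{\pm1}]$, and factors are taken in this ring.
The product $gc$ has coefficients $(gc)_{\vec{u}} = \sum_{\vec{v}} g_{\vec{v}} c_{\vec{u}-\vec{v}}$.
It takes finitely many values, so it is again a configuration.
We say that $g$ \emph{annihilates} $c$ if $gc = 0$.
To a finite set $D \subseteq \Z^2$ we attach the polynomial $f_D = \sum_{\vec{v} \in D} X^{-\vec{v}}$, so that $(f_D c)_{\vec{u}}$ is the sum of $c$ over $\vec{u}+D$.

A \emph{line polynomial} is a polynomial with at least two terms whose support is contained in a line.
An example is $x - \zeta$ with $\zeta \in \C \setminus \{0\}$.
It divides $x^i - \zeta^i$ for all $i \in \Z$, and hence every polynomial $g$ can be written as
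\begin{equation} \label{division}
    g = g(\zeta,y) - (x-\zeta) q
\end{equation}
for some polynomial $q$.
A change of basis of $\Z^2$ preserves products and line polynomials, and it can make any given non-zero integer vector horizontal.

\begin{lemma} \label{product lemma}
    If a product $gh$ of polynomials has a line polynomial factor, then so does $g$ or $h$.
\end{lemma}

\begin{proof}
    After a change of basis and multiplication by a monomial, the factor is a polynomial in $x$ alone.
    It has at least two terms, so it has a root $\zeta \neq 0$.
    Then $g(\zeta,y) h(\zeta,y) = 0$ in the integral domain $\C[y^{\pm1}]$, and by \eqref{division} one of $g$ and $h$ is divisible by $x - \zeta$.
\end{proof}

\begin{lemma} \label{square lemma}
    Let $s = \sum_{i \in \Z} s_i x^i$ have finitely many distinct coefficients and let $\zeta \neq 0$.
    If $(x-\zeta)^2 s = 0$, then $(x-\zeta)s = 0$.
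\end{lemma}

\begin{proof}
    The recurrence $s_{i-2} - 2\zeta s_{i-1} + \zeta^2 s_i = 0$ gives $s_i = (\alpha + \beta i)\zeta^{-i}$ for some $\alpha, \beta \in \C$.
    We have $|\zeta^{-i}| \geq 1$ for all $i \geq 0$ or for all $i \leq 0$.
    Since the $s_i$ are bounded, $\beta = 0$, and so $s_{i-1} - \zeta s_i = 0$.
\end{proof}

\section{Forced periodicity of configurations with an annihilator} \label{annihilated configurations}

Let us call a complex-valued configuration $e$ \emph{one-sided} if there is a non-zero $\vec{w} \in \R^2$ such that
$$
e_{\vec{0}} \neq 0 \qquad \text{and} \qquad e_{\vec{u}} = 0 \ \text{ whenever } \langle \vec{u}, \vec{w} \rangle < 0 .
$$

\begin{lemma} \label{compactness lemma}
    Let $\A \subseteq \C$ be finite.
    If a polynomial $g$ annihilates infinitely many configurations over $\A$, then it annihilates a one-sided configuration.
\end{lemma}

\begin{proof}
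    For every $k \geq 1$, two distinct ones among these configurations agree on the Euclidean disk $|\vec{u}| \leq k$.
    Let $\delta_k$ be their difference and let $\vec{u}_k$ be a point of $\supp(\delta_k)$ closest to the origin, so that $|\vec{u}_k| > k$.
    The translates $X^{-\vec{u}_k} \delta_k$ take values in the finite set $\A - \A$, are non-zero at $\vec{0}$, and are annihilated by $g$.
    Along a subsequence they converge to a configuration $e$ with the same three properties, and $\vec{u}_k / |\vec{u}_k|$ converges to a unit vector $\vec{w}$.
    If $\langle \vec{u}, \vec{w} \rangle < 0$, then along this subsequence
    $$
    |\vec{u}_k + \vec{u}|^2 - |\vec{u}_k|^2 = 2 \langle \vec{u}, \vec{u}_k \rangle + |\vec{u}|^2 \longrightarrow - \infty .
    $$
    So $\delta_k$ eventually vanishes at $\vec{u}_k + \vec{u}$, which means that $e_{\vec{u}} = 0$.
\end{proof}

\begin{lemma} \label{half plane lemma}
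    If a polynomial $g$ annihilates a one-sided configuration $e$, then $g$ has a line polynomial factor.
\end{lemma}

\begin{proof}
    Every polynomial divides $0$, so assume that $g \neq 0$.
    Let $\vec{w}$ be as in the definition.
    Multiplying $g$ by a monomial, we may assume that $g_{\vec{0}} \neq 0$ and that $\langle \vec{v}, \vec{w} \rangle \geq 0$ for all $\vec{v} \in \supp(g)$.
    The sum $\sum_{\vec{v}} g_{\vec{v}} e_{-\vec{v}} = (ge)_{\vec{0}}$ is zero but its term $g_{\vec{0}} e_{\vec{0}}$ is not, so $g_{\vec{v}} e_{-\vec{v}} \neq 0$ for some $\vec{v} \neq \vec{0}$.
    Both $\langle \vec{v}, \vec{w} \rangle$ and $\langle -\vec{v}, \vec{w} \rangle$ are then non-negative, so the integer vector $\vec{v}$ is orthogonal to $\vec{w}$.
    Hence a change of basis of $\Z^2$ turns $\{ \vec{u} \mid \langle \vec{u}, \vec{w} \rangle \geq 0 \}$ into the upper half plane, and in terms of rows we have
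    $$
    g = G_0 + G_1 y + \cdots, \qquad e = E_0 + E_1 y + \cdots, \qquad G_0 \neq 0, \quad E_0 \neq 0 .
    $$

    Row $0$ of the equation $ge = 0$ reads $G_0 E_0 = 0$.
    Up to a monomial, $G_0$ is a product of factors $x - \zeta$ with $\zeta \neq 0$.
    Multiply $e$ by these factors one at a time, and stop just before row $0$ becomes zero.
    The resulting configuration is still annihilated by $g$ and still vanishes below row $0$.
    So we may assume that
    $$
    E_0 \neq 0 \qquad \text{and} \qquad (x - \zeta) E_0 = 0 \quad \text{for some } \zeta \neq 0.
    $$

    We claim that $x - \zeta$ divides $g$.
    Multiplying $e$ by \eqref{division} gives
    $$
    g(\zeta,y)\, e = (x-\zeta)\, qe .
    $$
    Suppose that $g(\zeta,y) \neq 0$, and let $a y^k$ be its term of lowest degree.
    As $e$ vanishes below row $0$, row $k$ of this equation reads
    $$
    a E_0 = (x - \zeta) s,
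    $$
    where $s$ is row $k$ of the configuration $qe$.
    But then $(x-\zeta)s \neq 0$ and $(x-\zeta)^2 s = 0$, contrary to Lemma \ref{square lemma}.
    Thus $g(\zeta,y) = 0$, and the claim follows from \eqref{division}.
\end{proof}

\noindent
Together the two lemmas reprove the criterion of Kari and Szabados:

\begin{theorem}[cf.\ \cite{kari-szabados}] \label{scalar theorem}
    Let $\A \subseteq \C$ be finite.
    A polynomial without line polynomial factors annihilates only finitely many configurations over $\A$, and they are all two-periodic.
\end{theorem}

\begin{proof}
    By Lemmas \ref{compactness lemma} and \ref{half plane lemma} these configurations form a finite set.
    The set is closed under translations, so each of its elements has finitely many translates.
\end{proof}

\section{Forced periodicity of perfect colorings} \label{perfect colorings}

It remains to find a suitable annihilator for the layers of a perfect coloring.

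\begin{lemma} \label{determinant lemma}
    Let $\lambda_1, \ldots, \lambda_n \in \C$ be the eigenvalues of $\mathbf{B}$, listed with multiplicities.
    Every layer of a $D$-perfect coloring $c$ with matrix $\mathbf{B}$ is annihilated by
    $$
    g = \det(f_D \mathbf{I} - \mathbf{B}) = (f_D - \lambda_1) \cdots (f_D - \lambda_n).
    $$
\end{lemma}

\begin{proof}
    For every $i$ we have $f_D \, c^{(i)} = \sum_j b_{ij} c^{(j)}$, since in a cell of color $a_k$ both sides equal $b_{ik}$.
    That is,
    \begin{equation} \label{matrix equation}
        (f_D \mathbf{I} - \mathbf{B}) \, (c^{(1)}, \ldots, c^{(n)})^T = 0 .
    \end{equation}
    Multiplying from the left by the adjugate of $f_D \mathbf{I} - \mathbf{B}$ gives $g c^{(i)} = 0$ for all $i$.
\end{proof}

\begin{theorem}[\cite{herva-kari}] \label{main theorem}
    Let $D \subseteq \Z^2$ be finite.
    \begin{itemize}
        \item Let $t_0$ be an integer such that $f_D - t$ has no line polynomial factors for $t \in \C \setminus \{t_0\}$.
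        If $\det(\mathbf{B} - t_0 \mathbf{I}) \neq 0$, then all $D$-perfect colorings with matrix $\mathbf{B}$ are two-periodic.
        \item If there is no $t \in \C$ for which $f_D - t$ has a line polynomial factor, then all $D$-perfect colorings are two-periodic, whatever their matrix $\mathbf{B}$.
    \end{itemize}
\end{theorem}

\begin{proof}
    The condition $\det(\mathbf{B} - t_0 \mathbf{I}) \neq 0$ says that $t_0$ is not an eigenvalue of $\mathbf{B}$.
    So in both cases none of the polynomials $f_D - \lambda_i$ of Lemma \ref{determinant lemma} has a line polynomial factor, and by Lemma \ref{product lemma} neither does their product $g$.
    By Theorem \ref{scalar theorem} with $\A = \{0,1\}$ there are finitely many possibilities for each layer, and hence finitely many $D$-perfect colorings with matrix $\mathbf{B}$.
    Translations permute these colorings, so each of them is two-periodic.
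\end{proof}

\noindent
\emph{Remark.}
The proof uses the hypothesis on $f_D - t$ only at the eigenvalues of $\mathbf{B}$.
So there may be several exceptional values of $t$, and they need not be integers.
The proof also applies to any complex-valued configurations $c^{(1)}, \ldots, c^{(n)}$ satisfying \eqref{matrix equation}, and thus to the finitely valued generalized centered functions of \cite{puzynina}.

\medskip

As an illustration we recover the result for the king grid.

\begin{corollary}[\cite{herva-kari}]
    Let $D = \{-r, \ldots, r\}^2$ with $r \geq 1$.
    If $\det(\mathbf{B}) \neq 0$, then all $D$-perfect colorings with matrix $\mathbf{B}$ are two-periodic.
\end{corollary}

\begin{proof}
    Here $f_D = \phi(x)\phi(y)$ with $\phi(z) = z^{-r} + \cdots + z^r$.
    Suppose that $f_D - t$ has a line polynomial factor.
    Written in the original basis, the substitution in the proof of Lemma \ref{product lemma} gives $\phi(\alpha z^k) \phi(\beta z^l) = t$ for some $\alpha, \beta \neq 0$ and integers $(k,l) \neq (0,0)$.
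    One of the two factors has $2r+1$ terms and so is not a unit of $\C[z^{\pm1}]$.
    Hence $t = 0$, and Theorem \ref{main theorem} applies with $t_0 = 0$.
\end{proof}

\noindent
The statement in \cite{herva-kari} leaves the range of $t$ implicit, while the proof there works over $\C$.
The next example shows that complex values of $t$ have to be included.

\begin{example}
    Choose $D$ so that $f_D = x + y(1 + x + x^2)$.
    For real $t$ the polynomial $f_D - t$ has degree one in $y$ and its two rows are coprime, so it is irreducible.
    It is not itself a line polynomial, and hence it has no line polynomial factors.
    Now take a non-periodic sequence $\varepsilon \in \{0,1\}^{\Z}$ and give the cell $(i,j)$ the color $i + \varepsilon_j$ modulo $3$.
    The neighborhood of a cell of color $a$ contains the color $a - 1$ twice and the other two colors once each.
    So the coloring is $D$-perfect, but it is not two-periodic.
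    This agrees with Theorem \ref{main theorem}, since $x - \omega$ divides $f_D - \omega$ for $\omega$ a primitive cube root of unity.
    \qed
\end{example}

\section{Conclusions}

We proved the theorem of Herva and Kari with a determinant, a compactness argument and a division with remainder.
The same argument reproves the two-periodicity criterion of Kari and Szabados, and it shows directly that there are only finitely many colorings with the given matrix.
Where the proofs in \cite{herva-kari,kari-szabados} use arithmetic modulo large primes, this one uses only that a non-constant arithmetic progression is unbounded.

\end{document}
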